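\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{definition}{\textbf{Definition}}
\newtheorem{lemma}{\textbf{Lemma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{The Exact Cost of Source-Channel Separation\\ in Multicast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent memoryless sources are sent over an arbitrary network, and each is reconstructed at $K$ distortion levels. Tian, Chen, Diggavi and Shamai proved that, under squared error, separate source and channel coding matches joint coding once a genie adds half a bit per level, or $K/2$ bits in all. We determine exactly which genie rates suffice. If the destinations at level $k$ receive $G_k$ genie bits per sample in total, then separation matches joint coding for every finite-variance source and every network if and only if $\sum_{k=1}^K 2^{-2G_k}\le 1$. The least total rate is therefore $\frac12\log_2K$. For the $p$-th power of any norm on $\R^q$, the least total rate is $\frac{q}{\min(p,2)}\log_2K+O(1)$. For a power of a general metric it is $O(\log K)$ if the space is doubling, and infinite otherwise. For unrestricted difference distortion measures, one of the $K$ links in the earlier bound can be deleted, and the sum of the other $K-1$ cannot be improved by any constant factor.
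\end{abstract}

\section{Introduction}

On a point-to-point link, compression and channel coding can be designed separately at no asymptotic cost \cite{Shannon}. This fails when one source is wanted at several qualities, as uncoded transmission on a Gaussian broadcast channel shows \cite{Goblick}. Tian, Chen, Diggavi and Shamai \cite{TCDS} bounded the damage in arbitrary networks. Their separation scheme combines a successive refinement code with a channel code for degraded message sets, and they measure its loss by the rate of the extra ``genie'' links that it needs in order to match every joint code. Their Theorem~3 charges one additive-noise capacity per destination for difference distortion measures. Their Theorem~4 evaluates the charge as half a bit per destination for squared error. These bounds grow linearly with the number $K$ of destinations of a source, which raises two questions.
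\begin{itemize}
\item Under squared error, exactly which genie rates suffice for all sources and all networks?
\item For which distortion measures is the linear growth in $K$ real?
\end{itemize}

Theorem~\ref{thm:kraft} answers the first question with a Kraft inequality. In particular, the total $K/2$ is replaced by $\frac12\log_2K$, which is optimal for every $K$. Theorem~\ref{thm:metric} treats distortion measures comparable to a power of a metric. There the loss is either at most logarithmic or infinite, and for norms it is determined up to an additive constant. Theorem~\ref{thm:diff} sharpens \cite[Theorem~3]{TCDS} and shows that, without such structure, the linear bound is tight. None of the achievability results needs an assumption on the network, or on the sources beyond independence, memorylessness and a finite moment.

Logarithmic bounds were known in Gaussian settings. For Gaussian sources, Avestimehr, Caire and Tse \cite{ACT} obtained a multiplicative distortion loss linear in the number of nodes. Tian, Diggavi and Shamai \cite{TDS} obtained the factor $K$, equivalently $\frac12\log_2K$ bits, for a Gaussian source on any broadcast channel. Mendlovic and Feder \cite{MF} proved a logarithmic gap per channel use for successively refinable sources on the Gaussian broadcast channel. Further converse bounds for source broadcast appear in \cite{KC,YLL}, and constant bounds on the loss of successive refinement alone in \cite{LB}. For general sources in general networks, we know of no improvement on \cite{TCDS}.

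Several tools are borrowed. Treating a joint code as a channel comes from \cite{ASM,ACT,TCDS}, and Lemma~\ref{lem:direct} is the argument of \cite{TCDS} with general auxiliary variables. Noisy copies of the source were used as auxiliaries in \cite{Ozarow,RFZ}, and the idea of tuning their noise levels to $K$ is in \cite{ACT,TDS}. Our converses adapt the arguments of Bergmans \cite{Bergmans} and Gallager \cite{Gallager}, and one example is a variant of the layered erasure channel of \cite{TY}. The main new step is the source code. It does not use the auxiliaries of the channel code, and it is built partly from resampled outputs of the joint code itself (Lemma~\ref{lem:resample}).

Section~\ref{sec:ex} gives three examples and Section~\ref{sec:def} the definitions. Sections~\ref{sec:kraft}, \ref{sec:metric} and \ref{sec:diff} treat squared error, metric distortion measures and difference distortion measures. Section~\ref{sec:end} concludes.

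\section{Three Examples}
\label{sec:ex}

This section is for intuition only, and the proofs do not rely on it.

\subsection{An Example for the Kraft Inequality}

Send a Gaussian source uncoded over a Gaussian broadcast channel with power $P$ and noise variances $P\gg\sigma_1^2\gg\dots\gg\sigma_K^2$. To match this with a separation scheme, receiver $k$ needs a total rate of about $\frac12\log_2(P/\sigma_k^2)$. The channel supports total rates $T_1\le\dots\le T_K$ only if
\[
\sum_{k=1}^K(\sigma_k^2-\sigma_{k+1}^2)2^{2T_k}\le P+\sigma_1^2,\qquad \sigma_{K+1}=0 .
\]
If a genie supplies $G_k$ of the bits that receiver $k$ needs, the $k$-th term is about $P2^{-2G_k}$. This suggests the condition $\sum_k2^{-2G_k}\le1$. Theorem~\ref{thm:kraft} says that no source and no network is worse.

\subsection{An Example for Non-Gaussian Sources}

The Gaussian results of \cite{ACT,TDS} need no genie, because they enlarge the distortions instead. This is impossible in general. Let $S$ be uniform on $\{-1,1\}$. Let receiver 2 see the binary channel input exactly, and let receiver 1 see it with erasure probability $\alpha\in(0,1)$. Uncoded transmission gives the squared errors $(\alpha,0)$. By Lemma~\ref{lem:erasure} below, separation without a genie obeys $\alpha R(D_1)+(1-\alpha)R(D_2)\le1-\alpha$. Thus $D_2=0$ forces $D_1\ge1$, and the ratio $1/\alpha$ is unbounded. The loss has to be measured in rate.

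\subsection{An Example for Other Powers of the Error}

Under the distortion $|s-\hat s|^p$, a joint code may make an error $K^{1/p}$ times its usual size with probability $1/K$, at the price of a constant factor in distortion. The $\frac1p\log_2K$ binary digits between these two scales are then slightly unreliable. A layered code that uses them loses about $1/K$ of them in each layer, and over $K$ layers the losses add up. For $p<2$ this is worse than the first example.

\section{Notation and Definitions}
\label{sec:def}

Logarithms are to base 2, and $\ln$ is the natural logarithm.

\subsection{Definitions for Joint Coding}

The model is that of \cite[Section III-B]{TCDS}. A network is a memoryless channel with one finite input alphabet and one finite output alphabet at each node. It is used $\kappa$ times per source sample. There are finitely many memoryless sources, independent of each other and of the channel. Each source is known at one or more nodes and is wanted at a set of destinations. In a joint code of source block length $m$, each node chooses its inputs from its own source blocks and its past outputs. At the end it forms its reconstructions from its own source blocks and all its outputs.

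We describe one source and omit its index. It takes values in a complete separable metric space and has a distortion measure $d$, with $\E d(S,s_0)<\infty$ for some letter $s_0$. Distortion between blocks is the average over letters. We write $R(D)$ for the rate-distortion function, taken right-continuous.

The destinations of the source are divided into nonempty classes $\mathcal Q_1,\dots,\mathcal Q_K$, with target distortions $D_1\ge\dots\ge D_K$. The classes may be single nodes, as in \cite{TCDS}, or may collect all nodes with the same target. The targets of all sources are \emph{jointly achievable} if, for every $\epsilon>0$, some joint code meets them all to within $\epsilon$.

\subsection{Definitions for Separation with a Genie}

In the degraded message set problem, each source is replaced by independent uniform messages $W_1,\dots,W_K$, and the nodes of $\mathcal Q_k$ must decode $W_1,\dots,W_k$. The capacity region is the closure of the set of rates, per source sample, at which the error probability can be made to vanish.

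A \emph{genie} for the source is a vector $g=(g_1,\dots,g_K)$ of nonnegative rates. It adds $K$ noiseless links from a node holding the source. Link $k$ carries $g_k$ bits per sample and is heard by all of $\mathcal Q_k\cup\dots\cup\mathcal Q_K$. Class $k$ thus hears $G_k=g_1+\dots+g_k$ bits per sample.

\begin{definition}
The targets are \emph{achievable by separation} with given genies if the following holds for every $\epsilon>0$. There are rates in the capacity region of the augmented network such that successive refinement codes, with these layer rates increased by $\epsilon$, meet the targets to within $\epsilon$.
\end{definition}

\begin{definition}
A genie $g$ is \emph{universal} for $d$ if, for every network, every $\kappa$ and all sources with distortion measure $d$ and $K$ classes, jointly achievable targets are achievable by separation when each source is given $g$. The \emph{cost of separation} $\Delta_K(d)$ is the infimum of $G_K$ over universal genies.
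\end{definition}

The achievability proofs treat the sources one at a time. They therefore also apply when different sources have different $K$, $d$ and $g$.

\section{The Exact Genie Region for Squared Error}
\label{sec:kraft}

\begin{theorem}
\label{thm:kraft}
Let $d(s,\hat s)=\|s-\hat s\|_2^2$ on $\R^q$. A genie is universal if and only if
\begin{equation}
\sum_{k=1}^K2^{-2G_k/q}\le1. \label{eq:kraft}
\end{equation}
In particular, $\Delta_K(d)=\frac q2\log K$, attained by a single link common to all destinations.
\end{theorem}

\textit{Remark:} Let $q=1$. The genie of \cite[Theorem~4]{TCDS} has $G_k=k/2$, for which the sum is $1-2^{-K}$. The choice $G_k=\frac12\log(k(k+1))$ works for all $K$ at once. Also, $G_1$ can be made arbitrarily small, with a finite charge to the other classes. For $K=1$ no genie is needed, in agreement with \cite[Theorem~2]{TCDS}.

We first state two lemmas that are used throughout the paper. Their proofs are at the end of this section. When a joint code is fixed, $S$ denotes a source block of length $m$, and $Y_j$ denotes its reconstruction at destination $j$.

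\begin{lemma}
\label{lem:direct}
Let the distortion measure be a power of the metric, or let the alphabets be finite. Fix a joint code with finite-valued reconstructions. Let $U_1\leftrightarrow\dots\leftrightarrow U_K\leftrightarrow S$ be a Markov string generated from $S$ with fresh randomness, let $U_0$ be constant, and put
\begin{equation}
R^c_k=\min_{j\in\mathcal Q_k\cup\dots\cup\mathcal Q_K}I(U_k;Y_j|U_{k-1}),\qquad T_k=R^c_1+\dots+R^c_k,\qquad T_0=0. \label{eq:Rc}
\end{equation}
Suppose that blocks $\hat S_1,\dots,\hat S_K$, jointly distributed with $S$, satisfy
\begin{equation}
I(S;\hat S_1,\dots,\hat S_k)\le T_k+mG_k,\qquad k=1,\dots,K. \label{eq:goal}
\end{equation}
If this holds for each source, then the distortions $\E d(S,\hat S_k)$ of all sources are achievable by separation.
\end{lemma}

Finite-valued reconstructions cost no generality. Map each letter to the nearest of the first $n$ points of a dense sequence that starts with $s_0$. By dominated convergence, this changes a distortion that is a power of the metric by $o(1)$ as $n\to\infty$.

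We write $Y^{(k)}$ for a reconstruction that attains the minimum in (\ref{eq:Rc}). Its destination has target at most $D_k$. Expanding $I(U_k;S,Y^{(k)}|U_{k-1})$ in two ways gives
\begin{equation}
I(S;U_k)-I(S;U_{k-1})=R^c_k+I(S;U_k|Y^{(k)},U_{k-1})\le R_k^c+I(S;U_k|Y^{(k)}). \label{eq:leak}
\end{equation}

\begin{lemma}
\label{lem:converse}
Consider one source and a memoryless broadcast channel without feedback, with $\kappa=1$, where receiver $k$ has output $Y_k$ and forms class $k$. Suppose that $(D_1,\dots,D_K)$ is achievable by separation. Then for every $\epsilon>0$ there are a length $n$, an input $X^n$ and finite-valued variables $V_1,\dots,V_K$ such that $V_{k-1}$ is a function of $V_k$, the string $V_K\leftrightarrow X^n\leftrightarrow(Y_1^n,\dots,Y_K^n)$ is Markov, and
\begin{equation}
\frac1n\sum_{j=1}^kI(V_j;Y_j^n|V_{j-1})\ge R(D_k+\epsilon)-G_k-\epsilon,\qquad k=1,\dots,K. \label{eq:conv}
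\end{equation}
Here $V_0$ is constant.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:kraft}]

\noindent\textbf{Proof of sufficiency:} Fix $\epsilon>0$ and a joint code with finite-valued reconstructions and distortions at most $D_k+\epsilon$. Regard $S$ as a vector in $\R^\nu$, where $\nu=mq$, and put $\delta_k=(D_k+\epsilon)/q$. For random vectors in $\R^\nu$ use the inner product $\langle A,A'\rangle=\frac1\nu\E[A\cdot A']$ and its norm $|\cdot|$. Thus $|S-Y^{(k)}|^2\le\delta_k$.

Let $B_\tau$ be a standard Brownian motion in $\R^\nu$, independent of everything else. Put $Z_\tau=S+B_\tau$, let $Z_\infty$ be constant, and put $F(\tau)=I(S;Z_\tau)$. For $0<\tau<\infty$ we have $F(\tau)=h(Z_\tau)-\frac\nu2\log(2\pi e\tau)$, and $h(Z_\tau)$ is nondecreasing. Hence
\begin{equation}
F(\sigma)\le F(\tau)+\frac\nu2\log\frac\tau\sigma,\qquad 0<\sigma\le\tau<\infty. \label{eq:slope}
\end{equation}

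\textbf{The channel code:} Let $w_k$ be proportional to $2^{-2G_k/q}$, with $\sum_kw_k=1$. Then $w_1\ge\dots\ge w_K>0$, and (\ref{eq:kraft}) gives $\frac\nu2\log\frac1{w_k}\le mG_k$. Define
\[
\Omega_k=\sum_{j>k}w_j,\qquad t_k=\frac{\Omega_k}{w_k},\qquad \tau_0=\infty,\qquad \tau_k=\min(\tau_{k-1},t_k\delta_k).
\]
Note that $\Omega_0=1$, that $\tau_K=0$, and that $\tau_k>0$ for $k<K$. Take $U_k=Z_{\tau_k}$ in Lemma~\ref{lem:direct}.

Let $k<K$. If $\tau_k=\tau_{k-1}$, then $F(\tau_k)=F(\tau_{k-1})$. Otherwise $\tau_k=t_k\delta_k$, and the Gaussian maximum entropy bound gives
\[
I(S;Z_{\tau_k}|Y^{(k)})\le h(Z_{\tau_k}-Y^{(k)})-h(B_{\tau_k})\le\frac\nu2\log\Big(1+\frac1{t_k}\Big)=\frac\nu2\log\frac{\Omega_{k-1}}{\Omega_k}.
\]
Summing (\ref{eq:leak}) over the layers yields
\begin{equation}
F(\tau_k)\le T_k+\frac\nu2\log\frac1{\Omega_k},\qquad 0\le k<K. \label{eq:F}
\end{equation}

\textbf{The source code:} When $\tau_k\ge\delta_k$, a finer noisy copy of $S$ will serve as the $k$-th description. When $\tau_k<\delta_k$, a noisy copy may cost too much rate, and we use the next lemma, which is proved afterwards.

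\begin{lemma}
\label{lem:resample}
Let $0\le\tau<\delta$ and $\tau\le\theta\le\infty$. Let $Y$ be finite-valued, with $(S,Y)$ independent of the Brownian motion and $|S-Y|^2\le\delta$. Generate $Y'$ from $Z_\tau$ through the kernel $P_{Y|Z_\tau}$, using fresh randomness. Then at least one of the following holds.
\begin{itemize}
\item[(i)] Some function $\hat S$ of $(Y',Z_\theta)$ has $|S-\hat S|^2\le\delta$.
\item[(ii)] For some $\sigma\in(\tau,\theta)$, some function $\hat S$ of $(Y',Z_\sigma)$ has $|S-\hat S|^2\le\delta$, and
\[
I(S;Y',Z_\sigma)\le I(Y;Z_\tau)+\frac\nu2\log\Big(1+\frac\tau\delta\Big).
\]
\end{itemize}
\end{lemma}

Put $\sigma_0=\infty$. We construct by induction numbers $\sigma_k$ and descriptions $A_k$, where $A_k$ contains $Z_{\sigma_k}$ and determines a block $\hat S_k$ with $|S-\hat S_k|^2\le\delta_k$. They will satisfy
\begin{gather}
\min(\tau_k,\delta_k)\le\sigma_k\le\theta_k:=\min(\sigma_{k-1},\tau_{k-1}), \label{eq:inv1}\\
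I(S;A_k)\le T_k+\frac\nu2\log\frac1{w_k}. \label{eq:inv2}
\end{gather}
Both $\tau_k$ and $\delta_k$ are nonincreasing, so the induction hypothesis gives $\min(\tau_k,\delta_k)\le\theta_k$.

\emph{Case 1: $\tau_k\ge\delta_k$.} Then $k<K$. Take $\sigma_k=\delta_k$ and $A_k=\hat S_k=Z_{\delta_k}$. By (\ref{eq:slope}), (\ref{eq:F}) and $\tau_k\le t_k\delta_k$,
\[
I(S;A_k)\le F(\tau_k)+\frac\nu2\log t_k\le T_k+\frac\nu2\log\frac1{w_k}.
\]

If instead $\tau_k<\delta_k$, apply Lemma~\ref{lem:resample} to $Y=Y^{(k)}$ with $(\tau,\delta,\theta)=(\tau_k,\delta_k,\theta_k)$, and call the resampled variable $Y'_k$. This gives two further cases.

\emph{Case 2: alternative (i) holds.} Take $\sigma_k=\theta_k$ and $A_k=(Y_k',Z_{\theta_k})$. The triples $(Y'_k,Z_{\tau_k},Z_{\theta_k})$ and $(Y,Z_{\tau_k},Z_{\theta_k})$ have the same law, and $\theta_k\le\tau_{k-1}$. Therefore
\[
I(S;Y_k'|Z_{\theta_k})\le I(Z_{\tau_k};Y_k'|Z_{\theta_k})=I(Z_{\tau_k};Y)-I(Z_{\theta_k};Y)\le I(Z_{\tau_k};Y)-I(Z_{\tau_{k-1}};Y)=R^c_k .
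\]
Moreover, $F(\theta_k)\le T_{k-1}+\frac\nu2\log\frac1{w_k}$. If $\theta_k=\tau_{k-1}$, this follows from (\ref{eq:F}) and $\Omega_{k-1}\ge w_k$. Otherwise $k\ge2$ and $\theta_k=\sigma_{k-1}$, and it follows from $F(\sigma_{k-1})\le I(S;A_{k-1})$, the induction hypothesis and $w_{k-1}\ge w_k$. Adding the two bounds gives (\ref{eq:inv2}).

\emph{Case 3: alternative (ii) holds.} Take $\sigma_k=\sigma$ and $A_k=(Y'_k,Z_\sigma)$. We have
\[
I(Y;Z_{\tau_k})=I(Y;Z_{\tau_{k-1}})+R_k^c\le F(\tau_{k-1})+R^c_k\le T_k+\frac\nu2\log\frac1{\Omega_{k-1}} .
\]
Since $1+\tau_k/\delta_k\le1+t_k=\Omega_{k-1}/w_k$, the lemma gives (\ref{eq:inv2}).

In all three cases (\ref{eq:inv1}) holds by the choice of $\sigma_k$.

\textbf{Finishing the proof of sufficiency:} By (\ref{eq:inv1}), the descriptions $A_1,\dots,A_{k-1}$ depend only on $(Z_u)_{u\ge\sigma_k}$ and on their own fresh randomness. The variable $Y'_k$, when present, is generated from $Z_{\tau_k}$ with $\tau_k\le\sigma_k$. By the Markov property of $Z$, the earlier descriptions are thus independent of $(S,Y_k')$ given $Z_{\sigma_k}$. Hence
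\[
I(S;\hat S_1,\dots,\hat S_k)\le I(S;A_1,\dots,A_k)=I(S;A_k)\le T_k+mG_k .
\]
Lemma~\ref{lem:direct} shows that the targets $D_k+\epsilon$ are achievable by separation, and $\epsilon$ was arbitrary.

\noindent\textbf{Proof of necessity:} Let $0<\eta\le\frac12$ and let the source be uniform on $[0,1]^q$. Consider the broadcast channel with input $X\in[0,1]^q$ and outputs $Y_k=X+N_k$, where $N_k\sim\mathcal N(0,v_kI)$ and $v_k=\eta^{2k}$. We claim that, for any distortion measure, targets achievable by separation satisfy
\begin{equation}
2\pi e(1-\eta^2)\sum_{k=1}^K\eta^{2k}\,2^{2(R(D_k)-G_k)/q}\le e^{6\sqrt\eta}. \label{eq:bergmans}
\end{equation}

Take the variables of Lemma~\ref{lem:converse} and define
\[
a_k=\frac{2^{2h(Y_k^n|V_k)/(nq)}}{2\pi e},\qquad b_k=\frac{2^{2h(Y_k^n|V_{k-1})/(nq)}}{2\pi e},\qquad \Pi_k=\prod_{j\le k}\frac{b_j}{a_j},
\]
with $\Pi_0=1$ and $b_{K+1}=v_{K+1}=0$. For $k<K$, the conditional entropy power inequality \cite{Bergmans} gives $a_k\ge b_{k+1}+v_k-v_{k+1}$. The same bound holds for $k=K$, because $h(Y_K^n|V_K)\ge h(N_K^n)$. Thus
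\[
\Pi_{k-1}b_k=\Pi_ka_k\ge\Pi_kb_{k+1}+\Pi_k(v_k-v_{k+1}),
\]
and summing gives $\sum_k\Pi_k(v_k-v_{k+1})\le b_1$.

To bound $b_1$, compare each coordinate of $Y_1^n$ with the density proportional to $\exp(-\mathrm{dist}(y,[0,1])/\sqrt\eta)$. Its entropy is at most $\ln(1+2\sqrt\eta)+\sqrt\eta\le3\sqrt\eta$ nats, so $b_1\le e^{6\sqrt\eta}/(2\pi e)$. Finally, $\frac q2\log\Pi_k$ is the left side of (\ref{eq:conv}). Letting $\epsilon\to0$ proves (\ref{eq:bergmans}).

Now restrict the input to a fine finite grid, and quantize the outputs finely to finite sets. The resulting channel has finite alphabets. It still obeys (\ref{eq:bergmans}), since any code for it is a code for the original channel. Sending the grid point nearest to each source sample achieves $D_k=(1+\eta)q\eta^{2k}$. The Shannon lower bound \cite{CT} is $R(D)\ge-\frac q2\log(2\pi eD/q)$. For a universal genie, (\ref{eq:bergmans}) therefore gives
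\[
(1-\eta)\sum_k2^{-2G_k/q}\le e^{6\sqrt\eta}.
\]
Letting $\eta\to0$ gives (\ref{eq:kraft}). Since $G_k\le G_K$, this implies $G_K\ge\frac q2\log K$, with equality for $g=(\frac q2\log K,0,\dots,0)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:resample}]
If $\tau=0$, then $(S,Y')$ has the law of $(S,Y)$, and (i) holds. Let $\tau>0$. Write $Z=Z_\tau$ and $N=Z-S$, and put
\[
a=|Z-Y'|^2=|Z-Y|^2=|S-Y|^2+\tau,\qquad b=\langle N,Z-Y'\rangle .
\]
Thus $0<a\le\delta+\tau$. For finite $\sigma=\tau+s$ with $s\ge0$, write $V=Z_\sigma=Z+N'$. Here $N'$ is Gaussian, has $|N'|^2=s$, and is independent of $(S,N,Y')$.

The least squared error of an estimate of the form $\lambda Y'+(1-\lambda)V$ is
\[
\Phi(\sigma)=\min_{\lambda\in\R}|V-S-\lambda(V-Y')|^2=\tau+s-\frac{(b+s)^2}{a+s}.
\]
As $\sigma\to\infty$ this tends to $\tau+a-2b=|S-Y'|^2$, which we take as $\Phi(\infty)$. So $\Phi$ is continuous on $[\tau,\infty]$, and $\Phi(\tau)\le\tau<\delta$. If $\Phi(\theta)\le\delta$, then (i) holds. Otherwise choose $\sigma\in(\tau,\theta)$ with $\Phi(\sigma)=\delta$. It remains to bound the rate.

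The Markov string $S\leftrightarrow Z\leftrightarrow(Y',V)$ gives
\begin{equation}
I(S;Y',V)=I(Z;Y')+I(Z;V|Y')-I(Z;Y',V|S). \label{eq:three}
\end{equation}
All terms are finite. The first equals $I(Z;Y)$. The second is at most
\[
h(V-Y')-h(N')\le\frac\nu2\log\frac{a+s}{s}.
\]
For the third, let $\xi$ be the squared distance from $N$ to the span of $V-Y'$ and $V-S$. Every element of this span is a function of $(S,Y',V)$, so
\[
I(Z;Y',V|S)=h(N)-h(N|S,Y',V)\ge\frac\nu2\log\frac\tau\xi .
\]

By Gram--Schmidt, the Gram determinant of the triple $(V-Y',\,V-S,\,N)$ is $(a+s)\,\Phi(\sigma)\,\xi$. This triple is the image of $(Z-Y',\,N',\,N)$ under a linear map of determinant one, because $V-Y'=(Z-Y')+N'$ and $V-S=N'+N$. Hadamard's inequality for the latter triple gives
\[
(a+s)\,\delta\,\xi\le a\,s\,\tau .
\]
Substituting in (\ref{eq:three}) yields
\[
I(S;Y',V)\le I(Z;Y)+\frac\nu2\log\frac{(a+s)\xi}{s\tau}\le I(Z;Y)+\frac\nu2\log\frac{a}{\delta},
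\]
and (ii) follows from $a\le\delta+\tau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:direct}]
We first show that the original network carries $R^c_k$ bits per block in layer $k$, for all sources at once. Fix $\gamma>0$ and a large $n'$.

\textbf{Codebook generation:} For each source, independently, generate a tree of depth $K$. Each vertex at depth $k-1$ has $\lceil2^{n'(R_k^c-2\gamma)}\rceil$ children. Each child carries a word of length $n'$, drawn from its parent's word through the memoryless kernel $P_{U_k|U_{k-1}}$. For each leaf, draw $n'$ source blocks from its word through $P_{S|U_K}$.

\textbf{Encoding and decoding:} The messages select a leaf. The nodes run the joint code $n'$ times, with that leaf's blocks in place of the source. Destination $j$ decodes its layers in order. In layer $k$ it selects the only child if there is just one. Otherwise it seeks the unique child of the vertex already decoded for which
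\[
\sum_{t=1}^{n'}\log\frac{P(y_j(t)|u_k(t))}{P(y_j(t)|u_{k-1}(t))}>n'(R_k^c-\gamma).
\]

\textbf{Error probability analysis:} Averaged over all the codebooks, the transmitted words and the reconstructions are i.i.d.\ over $t$, with the law used in (\ref{eq:Rc}). The correct child passes with probability tending to one, by the law of large numbers. Given the parent, a wrong child is independent of the reconstructions, so its likelihood ratio has mean one. It passes with probability at most $2^{-n'(R_k^c-\gamma)}$, by Markov's inequality. A union bound shows that the total error probability vanishes. With the genie, the layer rates $R_k^c/m+g_k$ thus lie in the capacity region.

\textbf{Source coding:} We use the successive refinement theorem \cite{Rimoldi,Effros}. For a finite-alphabet memoryless source and any finite-valued $\hat S_1,\dots,\hat S_K$, it says that nonnegative layer rates whose partial sums exceed $I(S;\hat S_1,\dots,\hat S_k)$ achieve distortions arbitrarily close to $\E d(S,\hat S_k)$. Apply it to blocks of length $m$, using (\ref{eq:goal}).

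For infinite alphabets, first quantize $S$ and the $\hat S_k$ as described after the statement of the lemma. This does not increase the mutual informations. It changes the distortions by $o(1)$, by Minkowski's inequality for powers at least one and by subadditivity for smaller powers.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:converse}]
The first $k$ layer rates $R_1,\dots,R_k$ must add up to at least $R(D_k+\epsilon)-\epsilon/2$. Take a long channel code for them. Let $J_k$ be the content of genie link $k$, and put $V_k=(W^k,J^k)$, where $W^k=(W_1,\dots,W_k)$ and $J^k=(J_1,\dots,J_k)$. By Fano's inequality,
\begin{align*}
nR_k-o(n)&\le I(W_k;J^k|W^{k-1})+I(W_k;Y_k^n|W^{k-1},J^k)\\
&\le ng_k+H(J^{k-1}|W^{k-1})-H(J^k|W^k)+I(V_k;Y_k^n|V_{k-1}).
\end{align*}
When we sum over the first $k$ layers, the entropies telescope to $-H(J^k|W^k)\le0$.
\end{IEEEproof}

\section{Logarithmic Cost for Metric Distortion Measures}
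\label{sec:metric}

Let $\rho$ be the metric on the source alphabet. Let $d$ be measurable and satisfy
\[
\Lambda^{-1}\rho^p\le d\le\Lambda\rho^p
\]
for some $p>0$ and $\Lambda\ge1$, and put $\bar p=\min(p,2)$. A set is \emph{$u$-separated} if its points are at mutual distances at least $u$. The space is \emph{doubling with parameters $(A,q)$} if, for all $r\ge u>0$, every $u$-separated subset of a ball of radius $r$ has at most $A(r/u)^q$ points. No group structure is assumed.

\begin{theorem}
\label{thm:metric}
\begin{itemize}
\item[(a)] If the space is doubling with parameters $(A,q)$, then $\Delta_K(d)\le\frac q{\bar p}\log K+c$, where $c$ depends only on $A,q,p,\Lambda$. A single common link suffices.
\item[(b)] If the space is not doubling for any parameters, then $\Delta_K(d)=\infty$ for every $K\ge2$.
\item[(c)] If $\rho$ is given by a norm on $\R^q$, then $\Delta_K(d)=\frac q{\bar p}\log K+O(1)$, uniformly in $K$.
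\end{itemize}
\end{theorem}

The lower bounds use erasure channels through the following lemma, which is proved after the theorem.

\begin{lemma}
\label{lem:erasure}
In the setting of Lemma~\ref{lem:converse}, let the channel input consist of finitely many symbols, each from an alphabet of size $M$. Suppose that symbol $l$ reaches receiver $k$ with probability $P_{k,l}$ and is otherwise erased, independently over $l$. Suppose also that $P_{k,l}$ is nondecreasing in $k$. Then, for any $1=\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}=0$, targets achievable by separation satisfy
\begin{equation}
G_K\ge\sum_{k=1}^K(\mu_k-\mu_{k+1})R(D_k)-\log M\sum_l\max_k\mu_kP_{k,l}. \label{eq:erasure}
\end{equation}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:metric}]
The letter $c$ denotes positive constants that may change from line to line. They depend only on $A,q,p,\Lambda$ and, in part (c), on the norm.

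\noindent\textbf{Proof of (a):} We replace the Brownian motion by randomized quantizers at all dyadic scales.

\textbf{The quantizers:} For $j\in\mathbb Z$ let $\mathcal N_j$ be a maximal $2^{-j}$-separated set. Every point is within $2^{-j}$ of $\mathcal N_j$. Put $\beta=q+p+1$. Counting points in dyadic annuli gives, for every point $s$ and every $b\ge j$,
\begin{equation}
\sum_{z\in\mathcal N_b}\big(1+2^j\rho(s,z)\big)^{p-\beta}\le c\,2^{q(b-j)}. \label{eq:annuli}
\end{equation}
Let $P_j(z|s)$ be the probability distribution on $\mathcal N_j$ proportional to $(1+2^j\rho(s,z))^{-\beta}$. Its normalizing sum is at least $2^{-\beta}$. So (\ref{eq:annuli}) gives a constant $c_0$ with
\begin{equation}
\sum_zP_j(z|s)\,\rho(s,z)^p\le c_0\,2^{-jp}. \label{eq:moment}
\end{equation}

By the triangle inequality, replacing $s$ by $y$ changes each weight by a factor of at most $(1+2^j\rho(s,y))^\beta$, and hence also the normalizing sum. Thus
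\[
\Big|\ln\frac{P_j(z|s)}{P_j(z|y)}\Big|\le\zeta:=2\beta\ln\big(1+2^j\rho(s,y)\big).
\]
Two distributions with $|\ln(P/P')|\le\zeta$ have $|P-P'|\le\zeta(P+P')$. Their divergence in nats is therefore at most $\sum(P-P')\ln(P/P')\le2\zeta^2$. Since $\ln(1+x)\le(2/\bar p)x^{\bar p/2}$, we obtain
\begin{equation}
D\big(P_j(\cdot|s)\,\|\,P_j(\cdot|y)\big)\le c\,\big(2^j\rho(s,y)\big)^{\bar p}. \label{eq:KL}
\end{equation}

Fix $\epsilon>0$ and a joint code with finite-valued reconstructions whose distortions under $\rho^p$ are at most $\Lambda(D_k+\epsilon)$. Let $b_k$ be the least integer with $c_02^{-b_kp}\le(D_k+\epsilon)/\Lambda$. Put
\[
\ell=\lceil(\log K)/\bar p\rceil,\qquad a_k=b_k-\ell .
\]
Both sequences are nondecreasing. For $j\ge a_1$, generate the block $Z_j$ from $S$ through $P_j$, independently over letters and scales, and write $\bar Z_j=(Z_{a_1},\dots,Z_j)$.

Let $Y$ be any block with $Y\leftrightarrow S\leftrightarrow\bar Z_j$ and average $\rho^p$-distortion at most $u^p$. Bound $I(S;\bar Z_j|Y)$ by the expected divergence from the law that $\bar Z_j$ would have if the source block were $Y$. By (\ref{eq:KL}) and Jensen's inequality,
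\begin{equation}
I(S;\bar Z_j|Y)\le cm\sum_{i\le j}(2^iu)^{\bar p}\le cm\,(2^ju)^{\bar p}. \label{eq:smooth}
\end{equation}

\textbf{The channel code:} Take $U_k=\bar Z_{a_k}$. By the minimality of $b_k$, the bound (\ref{eq:smooth}) applies to $Y^{(k)}$ with $u=c2^{-b_k}$. It gives $I(S;U_k|Y^{(k)})\le cm2^{-\ell\bar p}\le cm/K$. Summing (\ref{eq:leak}), we get
\[
I(S;\bar Z_{a_k})\le T_k+cm .
\]

\textbf{The source code:} Take $\hat S_k=Z_{b_k}$. By (\ref{eq:moment}), its distortion under $\rho^p$ is at most $(D_k+\epsilon)/\Lambda$. Write $a=a_k$ and $b=b_k$, and let $Q$ map each letter of $S$ to a nearest point of $\mathcal N_b$. By (\ref{eq:smooth}) with $Y=Q$,
\[
I(S;\bar Z_b|\bar Z_a)\le H(Q|Z_a)+I(S;\bar Z_b|Q)\le H(Q|Z_a)+cm .
\]
Given a letter $z$ of $Z_a$, use the distribution on $\mathcal N_b$ proportional to $(1+2^a\rho(z,\cdot))^{-\beta}$ as a reference for the corresponding letter of $Q$. By (\ref{eq:annuli}),
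\[
H(Q|Z_a)\le\sum_{t=1}^m\Big[\log(c2^{q\ell})+\beta\,\E\log\big(1+2^a\rho(Z_a(t),Q(t))\big)\Big]\le m(q\ell+c).
\]
The last step uses the triangle inequality through $S(t)$, (\ref{eq:moment}) and Jensen's inequality. Altogether,
\[
I(S;\hat S_1,\dots,\hat S_k)\le I(S;\bar Z_{b_k})\le T_k+m(q\ell+c).
\]
Lemma~\ref{lem:direct}, applied to $\rho^p$ with $g=(q\ell+c,0,\dots,0)$, gives distortions at most $D_k+\epsilon$ under $d$. This proves (a).

\noindent\textbf{Proof of (b):} Suppose that the $r/2$-separated subsets of balls of radius $r$ had bounded size, uniformly in $r$. Then every ball could be covered by boundedly many balls of half the radius, and iterating would show that the space is doubling. So for every $M$, some ball of some radius $r$ contains an $r/2$-separated set of $M$ points. Let the source be uniform on this set.

Use an erasure channel with one $M$-ary symbol. It is erased at receiver 1 with probability $\alpha=\Lambda^{-2}4^{-p-1}$, and it is never erased at the other receivers. Send the source uncoded, and let receiver 1 output the center of the ball after an erasure. This achieves $D_1=\Lambda\alpha r^p$ and $D_2=\dots=D_K=0$.

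By Markov's inequality, a reconstruction with distortion $D_1$ is at distance less than $r/4$ from $S$ with probability at least $3/4$. In that event it identifies $S$. Fano's inequality gives $R(D_1)\ge\frac34\log M-1$, and likewise $R(0)=\log M$. Take $\mu_2=1-\alpha$ and $\mu_k=0$ for $k>2$ in (\ref{eq:erasure}). Then $G_K\ge\alpha(\frac34\log M-1)$, which is unbounded in $M$.

\noindent\textbf{Proof of (c):} A volume comparison shows that $\R^q$ is doubling with exponent $q$, so (a) gives the upper bound. For the lower bound let $K\ge2$, and let the source be uniform on $[0,1]^q$. Comparing the error with the density proportional to $\exp(-\|x\|^p/D)$ gives the Shannon lower bound
\begin{equation}
R(D)\ge-\frac qp\log D-c. \label{eq:slb}
\end{equation}

First take the quantized Gaussian channel of Section~\ref{sec:kraft} with $\eta=\frac12$. Uncoded transmission achieves $D_k=c2^{-kp}$, so $R(D_k)\ge qk-c$. Then (\ref{eq:bergmans}) gives $K2^{-2G_K/q}\le c$, that is,
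\[
G_K\ge\frac q2\log K-c .
\]

Next let $L=\lceil(\log K)/p\rceil$ and $\alpha_i=\min(1,i^2/K)$. Take an erasure channel with $M=2^q$ and symbols indexed by $(b,i)$, where $1\le b\le K$ and $1\le i\le L$. Let
\[
P_{k,(b,i)}=\begin{cases}1,&b<k,\\1-\alpha_i,&b=k,\\0,&b>k.\end{cases}
\]
Send in symbol $(b,i)$ the binary digit number $(b-1)L+i$ of each of the $q$ source coordinates. Each receiver uses the digits that precede its first erasure. The distortion at receiver $k$ is at most
\[
c\,2^{-p(k-1)L}\Big(\sum_{i=1}^L\alpha_i2^{-pi}+2^{-pL}\Big)\le\frac cK\,2^{-p(k-1)L}\le c\,2^{-pkL}=:D_k .
\]
By (\ref{eq:slb}), $R(D_k)\ge qkL-c$.

Take $\mu_k=(K-k+1)/K$. Then $\sum_k(\mu_k-\mu_{k+1})k=\sum_b\mu_b$, and
\[
\max_k\mu_kP_{k,(b,i)}=\mu_b-\min(\mu_b\alpha_i,1/K).
\]
So (\ref{eq:erasure}) becomes
\[
G_K\ge q\sum_{i=1}^L\frac1K\sum_{j=1}^K\min(j\alpha_i,1)-c\ge q\sum_{i=1}^L\Big(1-\frac1{i^2}\Big)-c\ge\frac qp\log K-c .
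\]
The middle step holds because at most $K/i^2$ positive integers $j$ have $j\alpha_i<1$. The larger of the two lower bounds proves (c).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:erasure}]
Take the variables of Lemma~\ref{lem:converse}, and let $l$ run over all input symbols $X_l$ in the $n$ channel uses. Only the marginal channels matter, so we may assume that $Y_{k-1}$ is obtained from $Y_k$ by further independent erasures. Let $Y_k^{<l}$ be the outputs of receiver $k$ before position $l$. Put
\[
h_{k,l}=H(X_l|V_k,Y_k^{<l}),\qquad h_{0,l}=\log M .
\]
These numbers are nonnegative and nonincreasing in $k$. By the chain rule and degradedness,
\[
I(V_k;Y_k^n|V_{k-1})=\sum_lP_{k,l}\big[H(X_l|V_{k-1},Y_k^{<l})-h_{k,l}\big]\le\sum_lP_{k,l}(h_{k-1,l}-h_{k,l}).
\]
Hence
\[
\sum_k\mu_kI(V_k;Y_k^n|V_{k-1})\le\log M\sum_l\max_k\mu_kP_{k,l}.
\]
Now average (\ref{eq:conv}) with the weights $\mu_k-\mu_{k+1}$, use $G_k\le G_K$, and let $\epsilon\to0$.
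\end{IEEEproof}

\section{Linear Cost for General Difference Distortion Measures}
\label{sec:diff}

Let the alphabet be a finite Abelian group, and let $d(s,\hat s)=d(s-\hat s)$, where $d(x)=d(-x)$ and $d(0)=0$. Following \cite{Zamir,TCDS}, let $C(D,N)$ be the maximum of $I(X;X+N)$ over all $X$ independent of $N$ with $\E d(X)\le D$. It is concave and continuous in $D$.

Call $N_1,\dots,N_{K-1}$ \emph{admissible} if $\E d(N_k)\le D_k$ for each $k$, and each $N_k$ with $k<K-1$ is $N_{k+1}$ plus an independent increment. Theorem~3 of \cite{TCDS} uses $K$ such variables, and $K$ links of rates $C(D_k,N_k)$.

\begin{theorem}
\label{thm:diff}
\begin{itemize}
\item[(a)] For any admissible variables, jointly achievable targets are achievable by separation with $g_k=C(D_k,N_k)$ for $k<K$ and $g_K=0$.
\item[(b)] Let $K\ge2$ and $\eta>0$. There are a group, a distortion measure, a source, a broadcast channel, jointly achievable targets and admissible variables for which separation requires
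\[
G_K>(1-\eta)(K-1)\max_{k<K}C(D_k,N_k).
\]
\end{itemize}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem \ref{thm:diff}]

\noindent\textbf{Proof of (a):} Fix a joint code with distortions at most $D_k+\epsilon$. Take $U_k=S+N_k^m$ for $k<K$, with the noise i.i.d.\ over letters, and take $U_K=S$. As in \cite{TCDS}, subadditivity of entropy and concavity of $C$ give
\[
I(S;U_k|Y^{(k)})\le H(S-Y^{(k)}+N_k^m)-H(N_k^m)\le mC(D_k+\epsilon,N_k),\qquad k<K.
\]
By (\ref{eq:leak}), $I(S;U_k)\le T_k+m\sum_{j\le k}C(D_j+\epsilon,N_j)$ for $k<K$.

Take $\hat S_k=U_k$ for $k<K$, so that $I(S;\hat S_1,\dots,\hat S_k)=I(S;U_k)$. For the last layer take $\hat S_K=Y^{(K)}$. Then
\[
I(S;\hat S_1,\dots,\hat S_K)=I(S;U_{K-1})+I(S;Y^{(K)}|U_{K-1})=I(S;U_{K-1})+R_K^c ,
\]
so this layer needs no link of its own. Apply Lemma~\ref{lem:direct} and let $\epsilon\to0$.

\noindent\textbf{Proof of (b):} Let $0<\alpha\le\frac12$ and $\lambda=\alpha^2$. Let the source be uniform on $\mathbb Z_M^K$, with
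\[
d(x)=\sum_{l=1}^K\lambda^l\,\mathbf 1\{x_l\ne0\}.
\]
Use an erasure channel with $K$ symbols, where $P_{k,l}$ equals $1$ for $l<k$, equals $1-\alpha$ for $l=k$, and equals $0$ for $l>k$. Uncoded transmission achieves $D_k=(\alpha+2\lambda)\lambda^k$.

Let $N_k$ be uniform on the vectors whose first $k$ coordinates vanish. These variables are admissible, and $I(X;X+N_k)=H(X_1,\dots,X_k)$. If $\E d(X)\le D_k$, then $\sum_{l\le k}\Pr(X_l\ne0)\le\alpha+2\lambda$. Fano's inequality then gives
\[
H(X_1,\dots,X_k)\le\Gamma:=(\alpha+2\lambda)\log M+K .
\]
Hence $C(D_k,N_k)\le\Gamma$. Applying the same bound to $X=S-\hat S$ gives $R(D_k)\ge k\log M-\Gamma$.

Take $\mu_k=(1-\alpha)^{k-1}$ for $k\le K$. Then $\max_k\mu_kP_{k,l}=(1-\alpha)\mu_l$, and (\ref{eq:erasure}) gives
\[
G_K\ge\alpha\log M\sum_{l=1}^K\mu_l-\Gamma=\big(1-(1-\alpha)^K\big)\log M-\Gamma .
\]
The ratio of the right side to $\Gamma$ tends to $K-1$ as $M\to\infty$ and then $\alpha\to0$.
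\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:end}

Under squared error, the genie rates that make separation as good as joint coding are exactly those that satisfy a Kraft inequality. No source or network is worse than uncoded transmission over Gaussian noises of widely different strengths. The growth remains logarithmic for powers of doubling metrics, while the linear growth in \cite{TCDS} cannot be avoided for general difference distortion measures.

Two questions are not settled here.
\begin{itemize}
\item \textbf{Other powers:} Apart from squared Euclidean error, Theorem~\ref{thm:metric} determines the cost for norms only up to an additive constant, and it does not give the whole region of universal genies.
\item \textbf{Correlated sources:} Lemma~\ref{lem:direct} uses the independence of the sources. The question in \cite{TCDS} about correlated sources on general channels is not addressed.
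\end{itemize}

\end{document}
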